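\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\pc}{p_{\mathsf c}}
\newcommand{\pE}{p_{\mathsf E}}
\newcommand{\pF}{\tilde p_{\mathsf E}}
\newcommand{\emb}{\operatorname{emb}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On the logarithm in the Kahn--Kalai bound for non-spanning graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pc(H)$ be the threshold for $G(n,p)$ to contain a graph $H$, and let $\pF(H)$ be the modified subgraph expectation threshold of Mossel, Niles-Weed, Sun and Zadik. The ratio $\pc(H)/\pF(H)$ lies between $1$ and $O(\log e(H))$. The full logarithm is needed for some spanning graphs. Dubroff found non-spanning graphs that need its square root, and asked whether they can need all of it.

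We determine the power of the logarithm that non-spanning graphs can need, and find that it depends on the arithmetic of the density. Let $H$ have at most $(1-\eta)n$ vertices and arbitrary degrees, and let $\pF(H)=n^{-\alpha+o(1)}$ with $0<\alpha<1$. If $\alpha$ is irrational, the ratio is at most of order $(\log e(H))^{\epsilon}$ for every $\epsilon>0$. If $\alpha=j/k$ in lowest terms, it is at most of order $(\log e(H))^{1/k+\epsilon}$, and the exponent $1/k$ is attained. In particular, Dubroff's exponent $1/2$ is the largest possible throughout this range.
\end{abstract}

\maketitle

\section{Introduction}

How dense must the Erd\H{o}s--R\'enyi graph $G(n,p)$ be to contain a prescribed graph $H$? Write $\pc(H)$ for the least $p$ at which a copy of $H$ is present with probability at least $1/2$. For fixed $H$ the order of $\pc(H)$ is classical \cite{ER60,Bol81}. Here $H$ may depend on $n$, and it has no isolated vertices.

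Let $M_{F,H}$ be the number of copies of $F$ in $H$. The first moment method gives two lower bounds on $\pc(H)$, introduced in \cite{KK07} and \cite{MNSZ22} respectively:
\begin{align*}
\pE(H)&=\min\{p:\E M_{F,G(n,p)}\ge 1/2\text{ for all }F\subseteq H\},\\
\pF(H)&=\min\{p:\E M_{F,G(n,p)}\ge M_{F,H}/2\text{ for all }F\subseteq H\}.
\end{align*}
Put $\Lambda=\log(2e(H))$. Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ22} proved that
\begin{equation}\label{e:mnsz}
\pE(H)\le\pF(H)\le\pc(H)\le C\,\pF(H)\,\Lambda
\end{equation}
with a universal constant $C$. The second Kahn--Kalai conjecture, which puts $\pE$ in place of $\pF$ in the upper bound, was recently proved in \cite{OAI26a}.

Every threshold is thus known up to a logarithm, and the remaining problem is to say how much of the logarithm is really there. A perfect matching needs all of it, because each vertex of $G(n,p)$ has to be covered. That reason disappears when $H$ leaves many vertices unused. Nevertheless, Dubroff \cite{Dub26} constructed small graphs with $\pc(H)\asymp\pF(H)\Lambda^{1/2}$, and he raised the following question.

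\begin{question*}[\cite{Dub26}]
Can a large graph with at most $n/2$ vertices have $\pc(H)\asymp\pF(H)\Lambda$?
\end{question*}

\subsection{Main results}

We find the exact worst-case power of $\Lambda$ at every exponent $\alpha\in(0,1)$. It is given by Thomae's function
\[
\vartheta(\alpha)=\begin{cases}1/k&\text{if }\alpha=j/k\text{ in lowest terms},\\ 0&\text{if }\alpha\text{ is irrational}.\end{cases}
\]

\begin{theorem}\label{t:main}
Fix $\alpha\in(0,1)$ and $\eta,\epsilon>0$. If $v(H)\le(1-\eta)n$ and $\pF(H)=n^{-\alpha+o(1)}$, then
\[
\pc(H)=O\big(\pF(H)\,\Lambda^{\vartheta(\alpha)+\epsilon}\big).
\]
\end{theorem}

\begin{theorem}\label{t:lower}
For every rational $\alpha\in(0,1)$ there are graphs $H$ with $v(H)\le\sqrt n$ such that
\[
\pE(H)\asymp\pF(H)\asymp n^{-\alpha}\qquad\text{and}\qquad\pc(H)=\Omega\big(n^{-\alpha}(\log n)^{\vartheta(\alpha)}\big).
\]
\end{theorem}

Theorem~\ref{t:main} makes no assumption on the degrees or the structure of $H$. At an irrational exponent it shows that the first moment locates the threshold of every non-spanning graph to within an arbitrarily small power of the logarithm. The $\epsilon$ cannot be dropped there, as one sees by applying Theorem~\ref{t:lower} to rationals that tend slowly to $\alpha$. Since $\vartheta\le1/2$ on $(0,1)$, we also get a negative answer to Dubroff's question in this range.

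\begin{corollary}\label{c:half}
For all $\eta,\epsilon>0$ there is a constant $C$ such that $\pc(H)\le C\,\pF(H)\,\Lambda^{1/2+\epsilon}$ whenever $v(H)\le(1-\eta)n$ and $n^{-1+\eta}\le\pF(H)\le n^{-\eta}$.
\end{corollary}

For spanning graphs, the proof identifies the only other possible source of a gap. A \emph{sunflower} is a union of isomorphic graphs that agree on a common set of vertices and are otherwise disjoint.

\begin{theorem}\label{t:span}
Fix $\alpha\in(0,1)$ and $\epsilon>0$, and suppose that $v(H)\le n$ and $\pF(H)=n^{-\alpha+o(1)}$. There is a constant $C$ such that for all large $n$ one of the following holds:
\begin{enumerate}[(a)]
\item $\pc(H)\le C\,\pF(H)\,\Lambda^{\vartheta(\alpha)+\epsilon}$;
\item $H$ contains a sunflower $F$, made of at least $n^{1/C}$ graphs with at most $C$ vertices each, such that $\pE(F)\ge\pF(H)\Lambda^{-C}$.
\end{enumerate}
\end{theorem}

We do not treat the endpoints $\alpha=0$ and $\alpha=1$, so Dubroff's question remains open there. At a rational $\alpha$ we determine the worst case over $H$, and not the power of $\Lambda$ for each individual graph.

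\subsection{Comparison with previous work}

The parameter $\pF(H)$ equals the fractional expectation threshold of the property of containing $H$ \cite{DKP25}. By \cite{OAI26b} it is also within a constant of the abstract expectation threshold. Theorem~\ref{t:main} therefore sharpens, for these properties, the theorems of Frankston, Kahn, Narayanan and Park \cite{FKNP21} and of Park and Pham \cite{PP24}. The papers \cite{DKP25,Tra26,OAI26a} go in a different direction: they replace $\pF$ by $\pE$ and keep at least one full logarithm. Smaller powers of the logarithm were known for particular graphs, notably factors \cite{JKV08}, and under stronger spread hypotheses \cite{KNP21,Spi23}.

The contrast between rational and irrational exponents goes back to the zero-one law of Shelah and Spencer \cite{SS88}. Powers $(\log n)^{1/k}$ appear in Spencer's thresholds for extension statements \cite{Spe90}. Those results concern statements of bounded size, whereas our $H$ may have linearly many vertices. We borrow from them the language of rooted extensions and closures. Theorem~\ref{t:lower} extends the construction and the argument of \cite{Dub26}, which cover $\alpha=1/2$.

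The proof of Theorem~\ref{t:main} follows the fragment method of \cite{ALWZ21,FKNP21,PP24}, in the planted form of \cite{MNSZ25}. One plants a copy of $H$ and repeatedly halves the part of it that is still needed. In those works each halving adds a constant multiple of $\pF(H)$ to the density, which produces the logarithm. We add only a $1/\Lambda$ fraction of the current density. An entropy bound confines the fragment to a set only about $\Lambda$ times larger than itself. Within that set, the fragments that matter can be specified by one choice for every $k$ edges. This count fails when $H$ has large sunflowers, and we deal with those by placing them inside the random graph in advance.

\section{Proofs}

\subsection{Notation and basic estimates}

Put $q=2\pF(H)$, and let $\emb(F,H)$ be the number of injective homomorphisms from $F$ to $H$. If $F$ has no isolated vertices, then $\emb(F,H)/(n)_{v(F)}=M_{F,H}/M_{F,K_n}$. Hence
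\begin{equation}\label{e:spread}
\emb(F,H)\le n^{v(F)}q^{e(F)}
\end{equation}
for every graph $F$, with isolated vertices or not. In particular, $v(F)\ge(\alpha-o(1))e(F)$ uniformly over $F\subseteq H$. We identify a graph with its edge set when convenient.

Fix $\epsilon\in(0,1)$ and an integer $k\ge2$ such that $\alpha$ is not a fraction with denominator less than $k$. Put
\[
L=\Lambda^{1/k+\epsilon},\qquad p=Lq,\qquad \gamma=\min\{|j-i\alpha|:1\le i<k,\ j\in\mathbb Z\}.
\]
Then $0<\gamma\le\alpha$ and $p=n^{-\alpha+o(1)}$. For bounded $\Lambda$ our upper bounds follow from \eqref{e:mnsz}, so by passing to subsequences we may assume $\Lambda\to\infty$. The constants $C$ may change from line to line. They and the word ``bounded'' depend only on the fixed parameters.

An \emph{extension} $X$ is a nonempty set of \emph{inner} vertices together with a set of edges, each of which meets an inner vertex. The remaining endpoints are its \emph{roots}. Let $v(X)$ count the inner vertices only, and put
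\[
d(X)=v(X)-\alpha e(X),\qquad \lambda(X)=n^{v(X)}p^{e(X)}.
\]
For bounded $X$ we have $\lambda(X)=n^{d(X)+o(1)}$. If $e(X)<k$, then $|d(X)|\ge\gamma$. For a nonempty set $A$ of inner vertices, let $X[A]$ be obtained by deleting the other inner vertices and the edges that meet them.

Call $X$ \emph{tight} if $d(X[A])\ge d(X)+\gamma$ for every nonempty proper subset $A$ of its inner vertices. A tight extension has $d(X)\le1$. We will often use the following restatement.
\begin{equation}\label{e:glue}
\parbox{0.86\textwidth}{Add a copy of a tight $X$ to an extension $Y$, so that some but not all of its inner vertices are inner vertices of $Y$ and the rest are new. Then $d(Y)$ drops by at least $\gamma$.}
\end{equation}
A \emph{petal} is a tight extension with $e(X)<k$ and $d(X)\ge\gamma$. A single vertex without edges is a petal. A petal has at most $k$ inner vertices. They span a connected graph, since a separation $A,A'$ would give $d(X)=d(X[A])+d(X[A'])>2d(X)$.

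\begin{lemma}\label{l:counts}
Let $X$ be a bounded extension, and place its roots at distinct vertices of $H$.
\begin{enumerate}[(a)]
\item A family of copies of $X$ in $H$ with disjoint inner sets has at most $\log n+Cn^{v(X)}q^{e(X)}$ members.
\item If $X$ is a petal, then at most $C$ embeddings of $X$ in $H$ use a given vertex as an inner vertex, and there are at most $C\lambda(X)$ embeddings in all.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a rooted form of the packing bound in \cite{DKP25}. Let $X$ have $r$ roots. The union of $s$ such copies has at least $s!$ embeddings in $H$, so \eqref{e:spread} gives $s/e\le n^{r/s}n^{v(X)}q^{e(X)}$. If $s\ge\log n$, then $n^{r/s}\le e^r$.

For (b), suppose that sufficiently many embeddings use the given vertex. We can then pick $t$ of them in turn, each with an inner vertex not used before. By \eqref{e:glue}, their union is a bounded subgraph $F\subseteq H$ with $v(F)-\alpha e(F)\le r+1-(t-1)\gamma$. For a large constant $t$ this contradicts \eqref{e:spread}. The total count follows by applying (a) to a maximal family with disjoint inner sets.
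\end{proof}

A graph is a \emph{core} if no set of its vertices, taken with all the edges that meet it, is a petal. Fix a positive rational $\beta=a/b<\alpha$ such that $[\beta,\alpha]$ contains no fraction with denominator less than $k$. Call a graph $B$ \emph{sparse} if $v(F)\ge\beta e(F)$ for all $F\subseteq B$. The next lemma is where the exponent $1/k$ comes from.

\begin{lemma}\label{l:cores}
A sparse graph $B$ contains at most $C^f\binom{2|B|}{\le f/k}$ cores with $f$ edges.
\end{lemma}

\begin{proof}
Let $F\subseteq B$ be a core. For a nonempty vertex set $P$, let $e_F(P)$ count the edges of $F$ that meet $P$. We first claim that
\begin{equation}\label{e:core}
e_F(P)<k\quad\Longrightarrow\quad |P|<\alpha e_F(P).
\end{equation}
Take a minimal counterexample $P$, and let $X$ be the extension it defines. Then $d(X)\ge\gamma$. For nonempty $A\subsetneq P$, minimality gives $d(X)-d(X[A])=|P\setminus A|-\alpha e_F(P\setminus A)\le-\gamma$. So $X$ is a petal, which is impossible.

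Give each vertex of $B$ a supply of $b$ tokens. By Hall's theorem, every edge of $B$ can be assigned $a$ tokens from its endpoints. Fix one such assignment, and say that a vertex \emph{supports} the edges to which it gives a token. Each vertex supports at most $b$ edges.

Draw an arc $x\to y$ when $xy\in F$ and $x$ supports $xy$. Let $P$ be a strongly connected component that no arc enters. The edges of $F$ that meet $P$ take all their tokens from $P$, so $|P|\ge\beta e_F(P)$. By \eqref{e:core} and the choice of $\beta$, we get $e_F(P)\ge k$. No edge joins two such components, so there are at most $f/k$ of them.

Choose one vertex in each. Every vertex of $F$ is reachable from a chosen one. We recover $F$ by exploring from the chosen vertices and saying, at each vertex reached, which of the edges it supports lie in $F$. The exploration has at most $2^{2bf}$ outcomes.
\end{proof}

\subsection{Hidden placements}

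We will plant a copy of $H$, part of which already lies in a random graph. A \emph{hidden placement} of $H$ consists of the following data.

\begin{enumerate}[(H1)]
\item A family of edge-disjoint extensions in $H$, called \emph{clusters}, whose inner sets partition $V(H)$. Let $H_0$ be the union of their edge sets, and put $H_1=H\setminus H_0$. For an edge set $J\subseteq H$, let $\overline J$ be the smallest vertex set that contains $V(J)$ and, with each vertex, contains all inner vertices and roots of its cluster. Let $\partial J$ be the set of edges of the clusters whose inner vertices lie in $\overline J$. We require $|\overline J|,|\partial J|\le K|J|$ for a constant $K$. We also require that $H_0=\emptyset$ or $\log n=O(\Lambda)$.

\item A bounded family $\GG=(G_t)$ of independent samples of $G(n,p)$, with each cluster assigned to one of them, and a random injection $\sigma:V(H)\to[n]$ that is defined with probability $1-o(1)$. It maps the edges of each cluster into the graph assigned to that cluster, and for all $J$ and $\tau$,
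\begin{equation}\label{e:dom}
\PP\big(\sigma|_{\overline J}=\tau\ \big|\ \GG\big)\le(C/n)^{|\overline J|}\,p^{-|\partial J|}.
\end{equation}
\end{enumerate}
Events that mention $\sigma$ include the event that it is defined. Put $K'=4k(2K+1)$ and $C_0=k(K'+1)$. We impose one more condition.
\begin{enumerate}[(H1)]\setcounter{enumi}{2}
\item For every petal $X$ and every placement of its roots in $H$, at most $\lambda(X)\Lambda^{-C_0}$ embeddings of $X$ in $H$ use an edge of $H_1$.
\end{enumerate}

\begin{proposition}\label{p:unplant}
If $H$ has a hidden placement, then $G(n,Cp)$ contains $H$ with probability $1-o(1)$.
\end{proposition}

We prove this in the next two subsections. Note that the \emph{trivial placement} always satisfies (H1) and (H2), with $K=2$. In it the clusters are single vertices without edges and $\sigma$ is uniform, so \eqref{e:dom} follows from $(n)_u\ge(n/e)^u$.

\subsection{The counting lemma}

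Fix a hidden placement and an integer $m\ge1$. Call $J\subseteq H$ \emph{admissible} if $J_1=J\cap H_1$ satisfies $m/2<|J_1|\le m$ and $J\cap H_0\subseteq\partial J_1$. For a given constant $C_1$, call $B\subseteq K_n$ \emph{tame} if
\begin{itemize}
\item $B$ is sparse and $|B|\le C_1m\Lambda\log\Lambda$, and
\item every petal $X$ has at most $C_1\lambda(X)$ embeddings in $B$ for each placement of its roots.
\end{itemize}

\begin{lemma}\label{l:count}
If $B$ is tame, then
\[
\sum_{J\text{ admissible}}\emb(J,B)\,n^{-v(J)}p^{-e(J)}\le C^m\Lambda^{-\epsilon m/4}.
\]
\end{lemma}

\begin{proof}
For $w\ge1$ we have $\binom{x}{\le y}\le w^y(1+1/w)^x\le w^ye^{x/w}$. Therefore
\begin{equation}\label{e:binom}
\binom{3|B|}{\le y}\le e^m(C\Lambda\log\Lambda)^y.
\end{equation}

Let $J$ be admissible and let $\varphi$ embed $J$ in $B$. Delete petals from $J$ one at a time, each time removing the inner vertices and all edges that meet them, until a core $J^*$ remains. The core may be empty. The weight $n^{-v(J)}p^{-e(J)}$ is the weight of $J^*$ times $\prod1/\lambda(X)$, where the product is over the deleted petals. There are at most $Km$ of these.

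Put $J'=J_1\cap J^*$ and $J''=J_1\setminus J^*$, and let $f=e(J^*)$ and $u=|J''|$. Then $f+u>m/2$ and $f,u\le Cm$. Call a deleted petal \emph{near} if its inner vertices lie in $\overline{J'}$ and its edges lie in $\partial J'$. Call it \emph{far} otherwise. A far petal has an inner vertex in $\overline{J''}$ or an edge in $J''\cup\partial J''$, so there are at most $(2K+1)u$ far petals. At least $u/k$ of them contain an edge of $H_1$, and we call those \emph{marked}.

For given $f$ and $u$, we specify $(J,\varphi)$ in four steps.

\emph{Step 1.} Choose $J^*$ and the restriction of $\varphi$ to it. Equivalently, choose a core in $B$ and an embedding of it in $H$. By \eqref{e:spread}, Lemma~\ref{l:cores} and \eqref{e:binom}, the total weight is at most
\[
L^{-f}\,C^f\binom{2|B|}{\le f/k}\le C^m\Lambda^{-\epsilon f/2}.
\]

\emph{Step 2.} Choose the near petals as subgraphs of $H$. Petals are connected, so it suffices to list their inner vertices and edges and to say which ends of each edge are inner for its petal. Step 1 determines $\overline{J'}$ and $\partial J'$, so there are at most $C^m$ choices.

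\emph{Step 3.} In the same way, choose the images of the far petals in $B$, and say which are marked. They have at most $2k(2K+1)u$ inner vertices and edges in all. By \eqref{e:binom} there are at most $C^m\Lambda^{K'u}$ choices.

\emph{Step 4.} Each petal is now known on one side, in $H$ or in $B$. Repeatedly take the first unmatched petal whose roots are already matched, and choose its counterpart on the other side. Such a petal exists, since the unmatched petal that was deleted last qualifies. A near petal $X$ has at most $C_1\lambda(X)$ images, by tameness. A far petal has at most $C\lambda(X)$ preimages, by Lemma~\ref{l:counts}(b). A marked one has at most $\lambda(X)\Lambda^{-C_0}$, by (H3). Including the weights $1/\lambda(X)$, this step contributes at most $C^m\Lambda^{-C_0u/k}$.

The product of the four bounds is at most $C^m\Lambda^{-\epsilon f/2-u}\le C^m\Lambda^{-\epsilon m/4}$. Now sum over $f$ and $u$.
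\end{proof}

\subsection{Removing the planted edges}

We first check that $\sigma(H_1)$ stays spread, up to a power of $\Lambda$, once $\GG$ is revealed.

\begin{lemma}\label{l:cond}
With probability $1-o(1)$, the family $\GG$ satisfies
\begin{equation}\label{e:cond}
\PP\big(T\subseteq\sigma(H_1)\ \big|\ \GG\big)\le(q\Lambda^C)^{|T|}\qquad\text{for all }T\subseteq K_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $|T|=t\ge1$. By \eqref{e:dom}, the left side is at most
\[
\Xi=C^t\sum_{J,\tau}n^{-|\overline J|}\,p^{-|\partial J|}\,\mathbf 1\{\tau(\partial J)\text{ is present}\}.
\]
The sum is over $J\subseteq H_1$ and injections $\tau:\overline J\to[n]$ with $\tau(J)=T$. ``Present'' means that each edge lies in its assigned graph. If $H_0=\emptyset$, then $\Xi\le(Cq)^t$ by \eqref{e:spread}, and we are done.

Otherwise we bound a high moment, as in \cite{JOR04}. Let $r=\lceil3\log n\rceil=O(\Lambda)$. Force a set $A$ of at most $rKt$ edges to lie in every $G_i$, and group the terms of $\Xi$ by $F=\tau(\partial J)\cap A$. The inverse of $\tau$ embeds $T\cup F$ in $H$. This embedding determines $J$ and leaves at most $n^{|\overline J|-v(T\cup F)}$ choices for $\tau$. So the conditional mean of $\Xi$ is at most
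\[
C^t\sum_{F\subseteq A\setminus T,\ |F|\le Kt}\emb(T\cup F,H)\,n^{-v(T\cup F)}p^{-|F|}\le(Cq)^t(er)^{Kt}=:M.
\]
Expanding $\Xi^r$ one factor at a time gives $\E\Xi^r\le M^r$. Hence $\PP(\Xi>e^tM)\le n^{-3t}$, and a union bound over $T$ finishes the proof.
\end{proof}

Let $G=\bigcup_tG_t$, and let $\mathcal F$ be the family of graphs on $[n]$ that contain a copy of $H$. For a graph $W$, let $\mathcal E(W,m)$ be the event that \eqref{e:cond} holds and
\[
G\cup W\cup T\in\mathcal F\quad\text{for some }T\subseteq\sigma(H_1)\text{ with }|T|\le m.
\]
Put $\theta=1/\Lambda$. For a graph $Z$, let $Z^-$ be obtained by deleting each edge independently with probability $\theta$.

\begin{lemma}\label{l:halve}
Let $m\ge1$ be an integer and let $p\le s<1$. Let $W\sim G(n,s)$ and $V\sim G(n,\theta p)$ be independent of each other and of $(\GG,\sigma)$. Then
\[
\PP\big(\mathcal E(W^-,m)\setminus\mathcal E(W\cup V,m/2)\big)\le2\Lambda^{-2}+\Lambda^{-\epsilon m/8}.
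\]
\end{lemma}

\begin{proof}
Write $\mathcal E=\mathcal E(W^-,m)$. On $\mathcal E$, let $T_0$ be a witness chosen by a fixed rule. For fixed graphs $\Gamma$ and $Z$, define
\[
g(\Gamma,Z)=\PP(\Gamma\cup Z^-\in\mathcal F),
\]
where the thinning is a fresh one. This function is increasing in both arguments.

\smallskip\noindent\emph{Step 1: the witness works for many thinnings.}
We claim that on $\mathcal E$, outside an event of probability $2\Lambda^{-2}$,
\begin{equation}\label{e:robust}
g(G\cup V\cup T_0,\,W)\ge\Lambda^{-Cm}.
\end{equation}
Condition on $W$ and on a family $\GG$ satisfying \eqref{e:cond}. Write $\xi=W^-$ and $Y=V\cup T_0$. Given $\xi$, the law of $Y$ restricted to $\mathcal E$ has density
\[
z(\xi,Y)=\sum_T\PP(\mathcal E,\,T_0=T\mid\xi)\,(\theta p)^{-|T|}\,\mathbf 1\{T\subseteq Y\}
\]
with respect to the law of $V$. For any fixed $T'$ with $|T'|\le m$, \eqref{e:cond} gives
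\[
\E_V\,z(\xi,V\cup T')=\sum_T\PP(\mathcal E,\,T_0=T\mid\xi)\,(\theta p)^{-|T\cap T'|}\le\Big(1+\frac{q\Lambda^C}{\theta p}\Big)^m=:M.
\]
Note that $M\le\Lambda^{Cm}$. By Markov's inequality, $\PP(\mathcal E,\ z(\xi,Y)>\Lambda^2M)\le\Lambda^{-2}$.

Put $h(Y)=g(G\cup Y,W)$. If $z(\xi,Y)>0$, then $G\cup Y\cup\xi\in\mathcal F$. Changing measure to an independent pair $(\xi,V)$, we obtain
\[
\PP\Big(\mathcal E,\ z(\xi,Y)\le\Lambda^2M,\ h(Y)<\frac1{\Lambda^4M}\Big)\le\Lambda^2M\;\E\Big[h(V)\,\mathbf 1\Big\{h(V)<\frac1{\Lambda^4M}\Big\}\Big]\le\Lambda^{-2}.
\]
This proves the claim. From now on assume $\mathcal E$ and \eqref{e:robust}.

\smallskip\noindent\emph{Step 2: choosing a new fragment.}
For $T=\sigma(J)\subseteq T_0$, write $\partial T=\sigma(\partial J)$. Delete each edge of $\partial T$ from its assigned graph $G_t$, and let $\Gamma_T$ be the union of $V$ and the resulting graphs. For $T'\subseteq T$ we have
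\begin{equation}\label{e:back}
\Gamma_{T'}\supseteq\Gamma_T\cup(\partial T\setminus\partial T').
\end{equation}
Fix a constant $R\ge2k$ with $(1-1/R)\alpha>\beta$. Among all pairs $T\subseteq T_0$ and $D\subseteq\partial T$, choose one that maximizes
\[
g(\Gamma_T,\,W\cup T\cup D)\,R^{-|T|-|D|}.
\]
Put $F=T\cup D$, $Z=W\cup F$ and $\Gamma=\Gamma_T$.

Consider the pair $(T_0,\partial T_0)$. A thinning keeps all its edges with probability at least $(1-\theta)^{(K+1)m}$, so by \eqref{e:robust} its value is at least $\Lambda^{-Cm}$. Hence
\begin{equation}\label{e:gbig}
g(\Gamma,Z)\ge\Lambda^{-Cm}.
\end{equation}
In particular $G\cup V\cup W\cup T\in\mathcal F$. So $\mathcal E(W\cup V,m/2)$ holds unless $|T|>m/2$.

Let $e\in F$. If $e\in D$, compare our pair with $(T,D-e)$. If $e\in T$, compare it with $(T-e,\,D\cap\partial(T-e))$ and use \eqref{e:back}. In both cases maximality gives $g(\Gamma,W\cup(F-e))\le g(\Gamma,Z)/R$, which forces $e\notin W$. Thus $W=Z\setminus F$, and
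\[
F\subseteq B(\Gamma,Z):=\{e\in Z:\ g(\Gamma,Z-e)\le g(\Gamma,Z)/R\}.
\]

\smallskip\noindent\emph{Step 3: the set $B=B(\Gamma,Z)$ is tame whenever \eqref{e:gbig} holds.}
Condition a fresh thinning $Z^-$ on the event $\Gamma\cup Z^-\in\mathcal F$. The conditioned law has relative entropy $\log(1/g(\Gamma,Z))$ with respect to the original product law. This is at least the sum of the relative entropies of its marginals. An edge $e\in B$ is now deleted with probability $\theta g(\Gamma,Z-e)/g(\Gamma,Z)\le\theta/2$, so it contributes at least $\theta/8$ to that sum. Therefore
\[
|B|\le8\Lambda\log(1/g(\Gamma,Z))\le Cm\Lambda\log\Lambda.
\]

Under the same conditioning, choose a copy $S$ of $H$ in $\Gamma\cup Z^-$. For $e\in B$,
\[
\PP(e\notin S)\le g(\Gamma,Z-e)/g(\Gamma,Z)\le1/R.
\]
So every $B'\subseteq B$ has at least $(1-1/R)|B'|$ edges in some copy of $H$. This gives $v(B')\ge(\alpha-o(1))(1-1/R)|B'|\ge\beta|B'|$, and $B$ is sparse. Also, each embedding in $B$ of a petal with at least one edge lies in $S$ with probability at least $1/2$. Lemma~\ref{l:counts}(b) then bounds the number of such embeddings by $C\lambda(X)$. The petal without edges has at most $n=\lambda(X)$ embeddings.

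\smallskip\noindent\emph{Step 4: the fragment is rarely large.}
Suppose $|T|>m/2$. Then $J=\sigma^{-1}(F)$ is admissible, with $J_1=\sigma^{-1}(T)$. Record $J$, the map $\tau=\sigma|_{\overline{J_1}}$, the graphs $V$ and $Z$, and the family $\GG'$ obtained from $\GG$ by the deletions that define $\Gamma_T$.

This record determines $\GG$ and $W$. The graph $B$ depends only on $(\GG',V,Z)$. Let $\mu$ denote the product law of $(\GG,V,W)$. By \eqref{e:dom}, a given record has probability at most
\[
\mu(\GG',V,Z)\Big(\frac p{1-p}\Big)^{|\partial J_1|}s^{-e(J)}\cdot(C/n)^{|\overline{J_1}|}p^{-|\partial J_1|}\le C^m\,\mu(\GG',V,Z)\,n^{-|\overline{J_1}|}p^{-e(J)}.
\]
Since $\tau(J)=F\subseteq B$, there are at most $\emb(J,B)\,n^{|\overline{J_1}|-v(J)}$ choices of $\tau$ once the rest of the record is given. Sum over $\tau$ and $J$ using Lemma~\ref{l:count}, and then over the triples $(\GG',V,Z)$ for which $B$ is tame. The total is at most $C^m\Lambda^{-\epsilon m/4}\le\Lambda^{-\epsilon m/8}$.
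\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unplant}]
Put $m_i=\lfloor e(H)/2^i\rfloor$, $s_0=p$ and $s_{i+1}=s_i/(1-\theta)+\theta p$. Let $P_i$ be the probability of $\mathcal E(W,m_i)$ when $W\sim G(n,s_i)$ is independent of $(\GG,\sigma)$. Then $P_0=1-o(1)$ by Lemma~\ref{l:cond}. While $m_i\ge1$, Lemma~\ref{l:halve} with $s=s_i/(1-\theta)$ gives
\[
P_{i+1}\ge P_i-2\Lambda^{-2}-\Lambda^{-\epsilon m_i/8}.
\]
We reach $m_i=0$ within $2\Lambda$ steps, and then $s_i\le Cp$. The positive $m_i$ are distinct, so the errors sum to $o(1)$. Thus $G\cup W\in\mathcal F$ with probability $1-o(1)$, and $G\cup W$ is an Erd\H{o}s--R\'enyi graph of density at most $Cp$.
\end{proof}

\subsection{Constructing a hidden placement}

In this subsection we assume that $v(H)\le(1-\eta)n$ and $\log n=O(\Lambda)$.

We first divide $H$ into layers. Put $V_0=V(H)$. Given $V_i$, let $U_i$ be the set of its vertices with more than $n^{\gamma/2}$ neighbors in $V_i$. Since $H[V_i]$ has at most $C|V_i|$ edges, $|U_i|\le C|V_i|n^{-\gamma/2}$. Let $V_{i+1}$ minimize
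\[
\Phi(U)=n^{|U|}(2q)^{e(H[U])}\qquad\text{over }U_i\subseteq U\subseteq V_i.
\]
This choice is similar to the closures of \cite{SS88} and the ratio-maximizing subgraphs of \cite{Tra26}. By \eqref{e:spread}, $2^{e(H[V_{i+1}])}\le\Phi(V_{i+1})\le n^{|U_i|}$. By minimality, no vertex of $V_{i+1}\setminus U_i$ is isolated in $H[V_{i+1}]$. Hence
\[
|V_{i+1}|\le|U_i|(1+2\log_2n)\le|V_i|\,n^{-\gamma/3},
\]
and the number of nonempty \emph{layers} $V_i\setminus V_{i+1}$ is bounded.

An extension in $H$ has \emph{level $i$} if its inner vertices lie in $V_i\setminus V_{i+1}$ and its roots lie in $V_{i+1}$. Minimality of $\Phi(V_{i+1})$ gives
\begin{equation}\label{e:level}
n^{v(X)}(2q)^{e(X)}\ge1\qquad\text{for every extension $X$ of level $i$}.
\end{equation}
Join two petals of level $i$ if they share an inner vertex. We define the clusters to be the unions of the resulting connected classes. They are edge-disjoint. Single vertices are petals, so their inner sets partition $V(H)$.

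\begin{lemma}\label{l:clusters}
Every cluster $X$ is bounded and tight, and satisfies $\lambda(X)\ge\Lambda^{1+\epsilon}$. Conditions \textup{(H1)} and \textup{(H3)} hold.
\end{lemma}

\begin{proof}
Build $X$ by adding its petals one at a time, each sharing an inner vertex with the union so far. Initially $d\le1$. By \eqref{e:glue} and $\alpha\ge\gamma$, each petal that changes the union lowers $d$ by at least $\gamma$. A bounded extension of level $i$ has $d\ge-o(1)$ by \eqref{e:level}. So only boundedly many petals change the union, and $X$ is bounded.

Running the same process from $X[A]$ shows that $X$ is tight. If $e(X)<k$, then $d(X)\ge\gamma$, so $\lambda(X)\ge n^{\gamma/2}$. If $e(X)\ge k$, then \eqref{e:level} gives $\lambda(X)\ge(L/2)^k\ge\Lambda^{1+\epsilon}$. The roots of a cluster lie in higher layers, so (H1) follows.

For (H3), place the roots of a petal $X$ and consider an embedding of $X$ in $H$. Let $i$ be the largest index such that $V_i$ contains all its inner vertices.

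Suppose first that all the roots lie in $V_{i+1}$. If a nonempty set $A$ of inner vertices lay in $V_{i+1}$, the other inner vertices would define an extension of level $i$ with $d=d(X)-d(X[A])\le-\gamma$. This contradicts \eqref{e:level}. So the embedded petal has level $i$, and all its edges lie in $H_0$.

Hence an embedding that uses $H_1$ has a root in $V_{i'}\setminus V_{i'+1}$ for some $i'\le i$. That root is adjacent to an inner vertex, which is one of its at most $n^{\gamma/2}$ neighbors in $V_{i'}$. By Lemma~\ref{l:counts}(b), there are at most $Cn^{\gamma/2}\le\lambda(X)n^{-\gamma/3}$ such embeddings.
\end{proof}

We use two standard facts to construct $\sigma$. The first is Janson's inequality \cite{Jan90}. Let $N$ count the members of a family of edge sets that lie in $G(n,p)$, and let $\Delta$ be the expected number of ordered pairs of such members that share an edge, equal pairs included. Then $\PP(N\le\E N/2)\le\exp(-(\E N)^2/8\Delta)$.

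The second is the local lemma in the form of \cite{HSS11}. Consider bad events $\mathcal B$ determined by independent variables, and write $\sim$ for sharing a variable. Suppose that numbers $x_{\mathcal B}\in[0,1)$ satisfy $\PP(\mathcal B)\le x_{\mathcal B}\prod_{\mathcal B'\sim\mathcal B,\,\mathcal B'\ne\mathcal B}(1-x_{\mathcal B'})$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event $\mathcal A$ by at most $\prod_{\mathcal B\sim\mathcal A}(1-x_{\mathcal B})^{-1}$.

\begin{lemma}\label{l:place}
There are $\GG$ and $\sigma$ that satisfy \textup{(H2)} for these clusters.
\end{lemma}

\begin{proof}
Let $\kappa>0$ be a small constant. Split the clusters into boundedly many batches, each within one layer and containing at most $\kappa n$ clusters. Process the batches from the highest layer down, using a fresh graph $G_t$ for each.

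Fix a batch and the placement of the earlier ones. Let $\Omega$ be the set of unused vertices, so that $|\Omega|\ge\eta n$. An \emph{option} for a cluster $X$ is an embedding of $X$ in $G_t$ with its roots at their given positions and its inner vertices in $\Omega$. The expected number of options is $\mu(X)\asymp\lambda(X)$, which is much larger than $\log n$. Two options \emph{meet} if they share an inner vertex. Call an option $o$ for $X$ \emph{light} if
\[
\sum_{X'\ne X}\frac{\#\{\text{options for $X'$ that meet $o$}\}}{\mu(X')}\le\frac1{32},
\]
where $X'$ ranges over the batch. We claim that $X$ has at least $\mu(X)/4$ light options with probability $1-O(n^{-2})$.

By tightness, $\lambda(X[A])\ge n^{\gamma/2}\lambda(X)$ for nonempty proper $A$. In Janson's inequality this gives $\Delta\le C\mu(X)\sum_A\lambda(X)/\lambda(X[A])\le C\mu(X)$. So with probability $1-O(n^{-2})$ there are at least $\mu(X)/2$ options. (If $X$ has no edges, their number is exactly $\mu(X)$.)

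With probability $1-O(n^{-2})$, no vertex is an inner vertex of more than $C$ options for $X$. Otherwise, as in Lemma~\ref{l:counts}(b), a union of $t'$ options would form an extension with $d\le1-(t'-1)\gamma$. The expected number of these is $O(n^{-2})$ for a large constant $t'$.

It remains to bound the number of options that are not light. Put $r=\lceil2\log_2n\rceil$. Consider sequences $o_1,o_1',\dots,o_r,o_r'$ in which $o_i$ is an option for $X$ that meets no earlier term, and $o_i'$ is an option for some $X_i'\ne X$ that meets $o_i$. Let $\Sigma$ be the sum of $\prod_i1/\mu(X_i')$ over all such sequences. If more than $\mu(X)/4$ options are not light, and the event of the last paragraph holds, then
\[
\Sigma\ge\Big(\frac{\mu(X)/4-Cr}{32}\Big)^r\ge\Big(\frac{\mu(X)}{256}\Big)^r.
\]

We bound $\E\Sigma$ one term at a time. The edges of $o_i$ are new, so it contributes at most $\mu(X)$. For $o_i'$, let $Y$ be the extension formed by the inner vertices and edges that it shares with $o_i$. Let $A'$ be the set of inner vertices of $X_i'$ that it maps to inner vertices of the terms before $o_i$. Given $X_i'$ and these overlaps, the contribution is at most
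\[
\frac{C}{\lambda(Y)\,\lambda(X_i'[A'])},
\]
where the second factor is read as $1$ if $A'=\emptyset$. If $A'\ne\emptyset$, that factor is at least $n^{\gamma/2}$, and there are only $(Cr)^C$ ways to map $A'$. So summing over $A'$ and its image costs a factor $1+o(1)$.

There are boundedly many choices of $Y$, and each cluster contains boundedly many copies of it. If $Y$ has no edges, at most $\kappa n\le\kappa\lambda(Y)$ clusters contribute. If $Y$ has an edge, Lemma~\ref{l:counts}(a) shows that at most $\log n+C\lambda(Y)/L$ clusters contribute. This is $o(\lambda(Y))$, because $\lambda(Y)\ge\lambda(X)\ge\Lambda^{1+\epsilon}$.

Altogether $o_i'$ contributes at most $C\kappa+o(1)$, with $C$ independent of $\kappa$. For small $\kappa$ this is at most $1/512$. Then $\E\Sigma\le(\mu(X)/512)^r$, and Markov's inequality proves the claim.

If the claim fails for some cluster, leave $\sigma$ undefined. This happens with probability $O(1/n)$. Otherwise choose a uniform light option for each cluster of the batch, independently, and condition on no two of them meeting. The bad events that involve a given cluster have total probability at most $1/8$. So the local lemma applies with $x_{\mathcal B}=2\PP(\mathcal B)$. It shows that any family of clusters receives prescribed options with probability at most
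\[
\prod_X\frac43\cdot\frac4{\mu(X)}\le\prod_X\frac C{\lambda(X)}.
\]
This holds for every value of $\GG$ and every placement of the earlier batches. Multiplying over the batches gives \eqref{e:dom}.
\end{proof}

\subsection{The upper bounds}

If $\alpha$ is rational, take $k$ to be its denominator. If $\alpha$ is irrational, take $k>1/\epsilon$. In both cases $L\le\Lambda^{\vartheta(\alpha)+2\epsilon}$, which suffices because $\epsilon$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $v(H)\le n^{\gamma/(2k)}$. Then a petal has at most $n^{\gamma/2}$ embeddings in $H$ once its roots are placed, so the trivial placement satisfies (H3). Otherwise $\log n=O(\Lambda)$, and Lemmas~\ref{l:clusters} and~\ref{l:place} give a hidden placement. In both cases Proposition~\ref{p:unplant} gives $\pc(H)\le CLq$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:half}]
If no constant works, there is a sequence of counterexamples with $n\to\infty$ along which $\pc(H)/(\pF(H)\Lambda^{1/2+\epsilon})$ tends to infinity. On a subsequence, $\log(1/\pF(H))/\log n$ converges to some $\alpha\in[\eta,1-\eta]$. This contradicts Theorem~\ref{t:main}.
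\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:span}]
If the trivial placement satisfies (H3), then Proposition~\ref{p:unplant} gives (a). Otherwise some petal $X$ with at least one edge has more than $\lambda(X)\Lambda^{-C_0}$ embeddings over the same roots. By Lemma~\ref{l:counts}(b), we can choose $s\ge\lambda(X)\Lambda^{-C_0}/C\ge n^{\gamma/2}$ of them with disjoint inner sets. Their union $F$ is a sunflower with at least $s!$ automorphisms. At density $p\Lambda^{-C_0-1}$, the expected number of copies of $F$ is at most
\[
n^C\big(\lambda(X)\Lambda^{-C_0-1}\big)^s/s!\le n^C(C/\Lambda)^s<1/2.
\]
This gives (b).
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Write $\alpha=j/k$ in lowest terms, and put $r=k-j+1\ge2$ and $t_i=\lfloor ik/j\rfloor$. Define an extension $X$ whose inner vertices form a path $x_1\cdots x_j$. Join $x_1$ to $t_1$ roots, and for $i\ge2$ join $x_i$ to $t_i-t_{i-1}-1$ roots, with all roots distinct. Then $X$ has $k$ edges and $r$ roots.

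For $A=\{x_i,\dots,x_{i'}\}$, the extension $X[A]$ has $t_{i'}$ edges if $i=1$, and $t_{i'}-t_{i-1}-1$ edges otherwise. In both cases this is at most $|A|k/j$. So every extension $Y\subseteq X$ with connected inner set has $d(Y)\ge0$. Since $j$ and $k$ are coprime, either $Y=X$ or $d(Y)\ge1/k$.

Take $h=\lfloor n^{1/(2kr)}\rfloor$ \emph{hubs}. Form $H$ by attaching a separate copy of $X$ to every $r$-set of hubs. Then $v(H)\le\sqrt n$ for large $n$.

To count the embeddings of a graph $F$ in $H$, first choose the set $U$ of vertices that map to hubs, and their images. Each component of $F-U$, with the edges that meet it, is an extension $Y$ that must map into a single copy of $X$. If $d(Y)=0$, its roots determine that copy. Otherwise there are at most $\binom hr\le n^{1/k}\le n^{d(Y)}$ choices of the copy. Hence $\emb(F,H)\le C^{v(F)}n^{v(F)-\alpha e(F)}$, which gives $\pF(H)=O(n^{-\alpha})$. Conversely, $v(H)/e(H)=\alpha+O(1/h)$, so $\pE(H)\ge(2n^{v(H)})^{-1/e(H)}=\Omega(n^{-\alpha})$.

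Now define $p$ by $n^jp^k=\frac14\log h$, and fix the positions of the hubs. By Harris's inequality, a given $r$-set of hubs fails to carry a copy of $X$ with probability at least $(1-p^k)^{n^j}\ge h^{-1/2}$. A copy of $H$ provides edge-disjoint witnesses for all $\binom hr$ of these increasing events. By the BK inequality \cite{BK85}, the probability of disjoint occurrence is at most the product of the probabilities. Therefore
\[
\PP\big(G(n,p)\text{ contains }H\big)\le n^h\exp\Big(-\binom hrh^{-1/2}\Big)=o(1),
\]
and so $\pc(H)\ge p\asymp n^{-\alpha}(\log n)^{1/k}$.
\end{proof}

\begin{thebibliography}{MNSZ25}

\bibitem[ALWZ21]{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math. (2)}, 194(3):795--815, 2021.

\bibitem[BK85]{BK85} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.}, 22(3):556--569, 1985.

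\bibitem[Bol81]{Bol81} B.~Bollob\'as. Threshold functions for small subgraphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 90(2):197--206, 1981.

\bibitem[DKP25]{DKP25} Q.~Dubroff, J.~Kahn, and J.~Park. On the ``second'' Kahn--Kalai conjecture. arXiv:2508.14269, 2025.

\bibitem[Dub26]{Dub26} Q.~Dubroff. Thresholds vs.\ expectation thresholds for non-spanning graphs. arXiv:2602.00278, 2026.

\bibitem[ER60]{ER60} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:17--61, 1960.

\bibitem[FKNP21]{FKNP21} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math. (2)}, 194(2):475--495, 2021.

\bibitem[HSS11]{HSS11} B.~Haeupler, B.~Saha, and A.~Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM}, 58(6):Art.~28, 2011.

\bibitem[Jan90]{Jan90} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms}, 1(2):221--229, 1990.

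\bibitem[JKV08]{JKV08} A.~Johansson, J.~Kahn, and V.~Vu. Factors in random graphs. \emph{Random Structures Algorithms}, 33(1):1--28, 2008.

\bibitem[JOR04]{JOR04} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.}, 142:61--92, 2004.

\bibitem[KK07]{KK07} J.~Kahn and G.~Kalai. Thresholds and expectation thresholds. \emph{Combin. Probab. Comput.}, 16(3):495--502, 2007.

\bibitem[KNP21]{KNP21} J.~Kahn, B.~Narayanan, and J.~Park. The threshold for the square of a Hamilton cycle. \emph{Proc. Amer. Math. Soc.}, 149(8):3201--3208, 2021.

\bibitem[MNSZ22]{MNSZ22} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik. On the second Kahn--Kalai conjecture. arXiv:2209.03326, 2022.

\bibitem[MNSZ25]{MNSZ25} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik. A Bayesian proof of the spread lemma. \emph{Random Structures Algorithms}, 66(4):e70008, 2025.

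\bibitem[OAI26a]{OAI26a} OpenAI. The second Kahn--Kalai conjecture. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem[OAI26b]{OAI26b} OpenAI. Integral and fractional expectation thresholds are equivalent. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem[PP24]{PP24} J.~Park and H.~T. Pham. A proof of the Kahn--Kalai conjecture. \emph{J. Amer. Math. Soc.}, 37(1):235--243, 2024.

\bibitem[Spe90]{Spe90} J.~Spencer. Threshold functions for extension statements. \emph{J. Combin. Theory Ser. A}, 53(2):286--305, 1990.

\bibitem[Spi23]{Spi23} S.~Spiro. A smoother notion of spread hypergraphs. \emph{Combin. Probab. Comput.}, 32(5):809--818, 2023.

\bibitem[SS88]{SS88} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.}, 1(1):97--115, 1988.

\bibitem[Tra26]{Tra26} T.~Tran. Fractional expectation thresholds and the ``second'' Kahn--Kalai conjecture. arXiv:2609.20546, 2026.

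\end{thebibliography}

\end{document}
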